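\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Db}{\overline{\mathcal D}}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Xx}{\mathcal X}
\newcommand{\T}{\mathrm T}
\newcommand{\Mod}{\mathbf{Mod}_{\Sigma_g}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\hb}{\mathrm H^2_{\mathrm b}}
\newcommand{\kg}{\kappa^{\mathrm b}_G}
\newcommand{\ks}{\kappa^{\mathrm b}_\Sigma}
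\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}

\begin{document}

\title[Action on weakly maximal representations]{The action of the mapping class group on weakly maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mapping class group of a closed surface is known to act properly on the maximal representations into a Lie group $G$ of Hermitian type. We prove that it acts properly on the weakly maximal representations whose Toledo invariant exceeds three quarters of the maximal value. For Zariski dense representations one half suffices. More generally, the action is proper on the representations whose bounded K\"ahler class lies in a ball about the maximal class, of radius proportional to the rank of $G$. These sets contain representations which are not Anosov.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

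\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$, with fundamental group $\G_g$. Let $G$ be a connected semisimple Lie group with finite center whose symmetric space $\Xx$ is Hermitian, of rank $r\geq1$. Precomposition with automorphisms of $\G_g$ makes the mapping class group $\Mod$ act on
\[
\Rep(\G_g,G):=\Hom(\G_g,G)/\operatorname{Inn}(G).
\]
The action on an invariant subset is called \emph{proper} if, for each compact set $C$ in that subset, $\psi C\cap C\neq\emptyset$ holds for only finitely many $\psi\in\Mod$.

Pulling back the bounded K\"ahler class $\kg$ of $G$ attaches to a representation $\rho$ a class $\rho^*\kg\in\hb(\G_g,\RR)$. Its value on the fundamental class is the \emph{Toledo invariant} $\T(\rho)$. With the normalization of \cite{BIW},
\[
\T(\rho)\;\leq\;2\,\|\rho^*\kg\|\,|\chi(\Sigma_g)|\;\leq\;r\,|\chi(\Sigma_g)|=:\T_{\max}.
\]
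The representation is \emph{maximal} if both inequalities are equalities, and \emph{weakly maximal} if the first one is.

Wienhard \cite{W} proved that $\Mod$ acts properly on the maximal representations into $\Sp(2n,\RR)$, $\mathrm{SU}(n,n)$, $\mathrm{SO}^*(4n)$ and $\mathrm{Spin}(2,n)$. The symplectic case was obtained independently by Labourie \cite{L}, and Hartnick and Strubel \cite{HS} treated all groups of Hermitian type. Properness also holds for Anosov representations \cite{L,GW}.

Weakly maximal representations were studied by Ben Simon, Burger, Hartnick, Iozzi and Wienhard \cite{BBHIW}. Those with $\T>0$ form a closed set of discrete and faithful representations, which need not be Anosov. This note extends properness to a range of them.

\begin{thm}\label{thm:wm}
Let $G$ be any group of Hermitian type. Then $\Mod$ acts properly on
\begin{enumerate}
\item the set of weakly maximal representations with $\T>\frac34\T_{\max}$;
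\item the set of Zariski dense weakly maximal representations with $\T>\frac12\T_{\max}$.
\end{enumerate}
\end{thm}

Only an inequality is needed in the proof. Let $\ks$ be the bounded K\"ahler class of a hyperbolization of $\Sigma_g$, and define the \emph{defect} of an arbitrary representation by
\[
\delta(\rho):=2\,\|\rho^*\kg-r\ks\|.
\]
Maximal representations are those of defect $0$. A weakly maximal representation has defect $r(1-\T(\rho)/\T_{\max})$, and the trivial representation has defect $r$.

\begin{thm}\label{thm:main}
Let $G$ be any group of Hermitian type, of real rank $r$.
\begin{enumerate}
\item If $d<\max\{1,r/4\}$, then $\Mod$ acts properly on the set of representations with $\delta\leq d$.
\item If $d<r/2$, then $\Mod$ acts properly on the set of Zariski dense representations with $\delta\leq d$.
\end{enumerate}
\end{thm}

The case $d=0$ is the theorem of \cite{W,HS}. If $G$ is of tube type, limits of representations that are Anosov for the stabilizer of a point of the Shilov boundary, and have $\T\geq0$, are weakly maximal \cite{BBHIW}. Hence:

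\begin{cor}
If $G$ is of tube type, then $\Mod$ acts properly on the closure of the set of Shilov-Anosov representations with $\T>\frac34\T_{\max}$.
\end{cor}

The corollary fails for $\T=0$. Quasi-Fuchsian representations into $\SL(2,\CC)<\Sp(4,\RR)$ are Shilov-Anosov, and their closure contains points fixed by pseudo-Anosov classes \cite{Th}.

The trivial representation shows that Theorem~\ref{thm:main}(1) is false for $d=r$. So the bound is optimal in rank one, and within a factor $4$ of optimal in every rank. We do not reach the full range, and we leave the following unanswered.

\begin{que}
Does $\Mod$ act properly on all weakly maximal representations with $\T>0$? Does Theorem~\ref{thm:main}(1) hold for every $d<r$?
\end{que}

\begin{rem}
Let $h:\G_g\to\SL(2,\RR)$ lift a hyperbolization. For any $\tau:\G_g\to\Sp(2q,\RR)$, the representation $h^{\oplus(r-q)}\oplus\tau$ into $\Sp(2r,\RR)$ has defect at most $2q$.

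Now take $q=2$ and $r\geq 9$, and let $\tau:\G_g\to\SL(2,\CC)$ be a limit of quasi-Fuchsian representations with an accidental parabolic. Choose $h$ so that some curve is longer for $\tau$ than for $h$. The sum is a limit of Shilov-Anosov representations and has $\T=\frac{r-2}{r}\T_{\max}$, so it lies in the set of Theorem~\ref{thm:wm}(1). It is not Anosov for any parabolic subgroup. Indeed, on the Jordan projection of the accidental parabolic only the simple root $\alpha_{r-2}$ is nonzero, and on that of the long curve only $\alpha_2$ and $\alpha_r$ are.
\end{rem}

The proofs in \cite{W,L,HS} compare translation lengths with those of a hyperbolization. We make no such comparison. Suppose that a representation is bounded in two distant markings, and put $k=r-\delta$. Some curve is short in the second marking and long in the first. Along it lie many disjoint pieces of the limit set, and many of these look alike from the second marking. They are nevertheless ordered, with Maslov index at least $k$, which forces their limit points to be non-transverse in $k$ directions. A Remez-type inequality carries this property across the curve. Separating the two sides of the curve takes $k$ further directions. Thus $2k\leq r$, up to an error which vanishes in the Zariski dense case.

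The indices of \S\ref{sec:maslov} come from the work of Clerc and \O rsted \cite{CO}, Clerc \cite{C}, and Clerc and Koufany \cite{CK}. Reading the bounded K\"ahler class as the Maslov index of a boundary map is the method of Burger, Iozzi and Wienhard \cite{BI,BIW}.

\section{The Maslov Index and the Defect}

All the notions above depend only on the action on $\Xx$, so we replace $G$ by its image in the isometry group. Then $G$ is the identity component of an adjoint real algebraic group, and Zariski density refers to this group. We write $\G$ for the fundamental group of a closed oriented surface $\Sigma$ of genus at least two. A fixed hyperbolization realizes $\G$ as a cocompact lattice in $\PSL(2,\RR)$, acting on the circle $S^1$.

\subsection{The Maslov Index}\label{sec:maslov}
Let $\Dd$ be the Harish-Chandra realization of $\Xx$. The group $G$ contains the rotations $z\mapsto e^{i\theta}z$. Its action extends to an algebraic action on the compact dual, and in particular to the closure $\Db$.

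Let $\Delta(z,w)$ be the product of the generic norms of the irreducible factors of $\Dd$. It is a polynomial, holomorphic in $z$ and antiholomorphic in $w$. We use the following standard facts; see \cite{Lo} for the first two and \cite{DT,CO} for the third.
\begin{itemize}
\item[(N1)] We have $\Delta(w,z)=\overline{\Delta(z,w)}$ and $\Delta(tz,w)=\Delta(z,\bar tw)$. The latter is a polynomial $1-t\langle z,w\rangle+\cdots$ of degree at most $r$ in $t$, where $\langle\cdot,\cdot\rangle$ is a positive definite Hermitian form. There is no zero of $\Delta$ on $\Dd\times\Db$.
\item[(N2)] If $f\in G$ and $u=f^{-1}0$, then
\[
\Delta(fz,fw)=\frac{\Delta(u,u)\,\Delta(z,w)}{\Delta(z,u)\,\Delta(u,w)}.
\]
\item[(N3)] Normalize the metric on each factor to have minimal holomorphic sectional curvature $-1$. The integral of the K\"ahler form over the geodesic triangle with vertices $z_1,z_2,z_3\in\Dd$ is $2\sum_i\arg\Delta(z_i,z_{i+1})$. Its modulus is less than $r\pi$.
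\end{itemize}
Here indices are cyclic, and $\arg\Delta$ is the continuous branch which vanishes when $z=0$.

For $z,w\in\Db$ write $\Delta(tz,w)=\prod_{i=1}^r(1-t\lambda_i)$. By (N1) we have $|\lambda_i|\leq1$, and the unordered tuple $(\lambda_i)$ depends continuously on $(z,w)$. Define
\[
a(z,w):=\frac2\pi\sum_{\lambda_i\neq1}\arg(1-\lambda_i),\qquad
\nu(z,w):=\#\{i\mid\lambda_i=1\},
\]
with arguments in $(-\frac\pi2,\frac\pi2)$. The function $a$ is antisymmetric and $\nu$ is symmetric. Put $a^+:=a+\nu$, and define the \emph{Maslov index} on $\Db^3$ by
\[
\mu(z_1,z_2,z_3):=a(z_1,z_2)+a(z_2,z_3)+a(z_3,z_1).
\]
It is an alternating Borel cocycle. On $\Dd^3$ it is $1/\pi$ times the integral in (N3). On the boundary of the unit disc it is the orientation cocycle.

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item The function $a^+$ is upper semicontinuous on $\Db\times\Db$.
\item The functions $\nu$ and $\mu$ are $G$-invariant.
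\item $|\mu(z,z',w)|\leq r-\nu(z,z')$ for all $z,z',w\in\Db$.
\item If $\nu(z,z')=r$, then $z=z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\arg(1-\lambda)$ is continuous on the closed unit disc minus $\{1\}$, and is bounded by $\pi/2$ in modulus. So $a+\nu$ is upper semicontinuous and $a-\nu$ is lower semicontinuous, which proves (1). In particular $a$ is continuous on $\Dd\times\Db$. Moreover, as $t\to1$ in the open unit disc,
\begin{equation}\label{eq:limits}
a(tz,w)\longrightarrow
\begin{cases}
a(z,w)&\text{if $t$ is real},\\
a(z,w)\pm\nu(z,w)&\text{if }\arg(1-t)\to\pm\frac\pi2 .
\end{cases}
\end{equation}
Thus $a(z,w)\pm\nu(z,w)$ are the upper and lower limits of $a|_{\Dd\times\Db}$ at $(z,w)$.

Let $f\in G$ and $u=f^{-1}0$. By (N2) and connectedness,
\[
a(fz,fw)=a(z,w)+a(w,u)+a(u,z)
\]
on $\Dd\times\Db$. The last two terms are continuous on $\Db\times\Db$. Taking upper and lower limits shows that $\nu$ is invariant and that this formula holds on $\Db\times\Db$. Hence $\mu$ is invariant, which proves (2).

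For (3) assume first that $w\in\Dd$. By (N3) and continuity, $|\mu(tz,z',w)|\leq r$ for $|t|<1$. The tangential limits in \eqref{eq:limits} give $|\mu(z,z',w)\pm\nu(z,z')|\leq r$ for both signs, as required. For $w\in\Db$, apply this to $tw$ and use the radial limit in \eqref{eq:limits}.

Finally, (N1) gives $\langle z,w\rangle=\sum_i\lambda_i$. If $\nu(z,z')=r$, then $\langle z,z'\rangle=r$, while $\langle z,z\rangle$ and $\langle z',z'\rangle$ are at most $r$. So $\langle z-z',z-z'\rangle\leq0$.
\end{proof}

\subsection{The Defect}
For $\rho:\G\to G$ and $z\in\Dd$, the class $2\rho^*\kg$ is by definition represented by the cocycle
\begin{equation}\label{eq:cocycle}
(\g_0,\g_1,\g_2)\mapsto\mu\big(\rho(\g_0)z,\rho(\g_1)z,\rho(\g_2)z\big).
\end{equation}
Since $\mu$ is a bounded invariant cocycle on all of $\Db$, every $z\in\Db$ gives the same class.

The class $\ks$ does not depend on the hyperbolization and has norm $1/2$ \cite{BIW}. Hence $\delta$ is invariant under conjugation and under $\Mod$. It does not increase on restriction to a subgroup of finite index. The simplicial volume of $\Sigma$ is $2|\chi(\Sigma)|$, so
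\begin{equation}\label{eq:toledo}
\T(\rho)\geq(r-\delta(\rho))\,|\chi(\Sigma)|.
\end{equation}
A representation is weakly maximal if and only if $\rho^*\kg=\lambda\ks$ for some $\lambda\geq0$, and then $\lambda=\T(\rho)/|\chi(\Sigma)|$ \cite{BBHIW}. In that case $\delta(\rho)=r-\lambda$, as stated in the introduction.

\begin{lemma}\label{lem:closed}
For every $d$, the set $\{\rho\mid\delta(\rho)\leq d\}$ is closed in $\Hom(\G,G)$.
\end{lemma}

\begin{proof}
Let $\rho_n\to\rho$ with $\delta(\rho_n)\leq d$. Using \eqref{eq:cocycle} with $z=0$, represent $2(\rho_n^*\kg-r\ks)$ by inhomogeneous cocycles $c_n$ which are bounded by $2r$ and converge pointwise. Choose bounded functions $b_n$ on $\G$ with $\|c_n-\mathrm db_n\|_\infty\leq d+1/n$.

A bounded function satisfies $\|b\|_\infty\leq\|\mathrm db\|_\infty$, as one sees from $\mathrm db(\g,\g)=2b(\g)-b(\g^2)$. So the $b_n$ are uniformly bounded. A pointwise limit of a subsequence shows that $\delta(\rho)\leq d$.
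\end{proof}

\subsection{Positive Limit Sets}

\begin{defi}
A \emph{limit set} of $\rho:\G\to G$ is a nonempty compact set $\Lambda\subset S^1\times\Db$ which is invariant under the maps $(x,z)\mapsto(\g x,\rho(\g)z)$. It is \emph{$k$-positive} if
\begin{equation}\label{eq:positive}
\sum_{i=1}^m a^+(z_i,z_{i+1})\geq(m-2)k\qquad(z_{m+1}=z_1)
\end{equation}
whenever $m\geq3$, $(x_i,z_i)\in\Lambda$, and $x_1,\dots,x_m$ are distinct and in positive cyclic order.
\end{defi}

A limit set projects onto $S^1$, because $\G$ acts minimally on the circle. We have
\begin{equation}\label{eq:fan}
\sum_{i=1}^m a(z_i,z_{i+1})=\sum_{i=2}^{m-1}\mu(z_1,z_i,z_{i+1}).
\end{equation}
So by Lemma~\ref{lem:index} the left side of \eqref{eq:positive} is $G$-invariant and upper semicontinuous in $(z_1,\dots,z_m)$.

We call $\rho$ \emph{reductive} if the Zariski closure of its image is reductive.

\begin{prop}\label{prop:positive}
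There is a characteristic subgroup $\G_0<\G$ of finite index, depending only on $G$, with the following property. If $\rho:\G\to G$ is reductive and $\delta(\rho)\leq d$, then $\rho|_{\G_0}$ has an $(r-d)$-positive limit set.
\end{prop}

\begin{proof}
We first construct a measurable $\rho|_{\G_0}$-equivariant map $\varphi:S^1\to\Db$.

Let $H<G$ be the Zariski closure of $\rho(\G)$. After conjugation, $H$ is stable under the Cartan involution at $0$ \cite{M}. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition and $K$ the stabilizer of $0$. Write
\[
\fh=\fh_1\oplus\dots\oplus\fh_s\oplus\fa_0\oplus\mathfrak c,
\]
where the $\fh_i$ are the noncompact simple ideals, $\fa_0$ is the intersection of the center with $\mathfrak p$, and $\mathfrak c\subset\mathfrak k$ is an ideal.

Let $H'<H$ consist of the elements which act by inner automorphisms on $\bigoplus\fh_i$ and trivially on $\fa_0$. The outer automorphism group of $\bigoplus\fh_i$ has order bounded in terms of $\dim G$. The group $H$ acts on $\fa_0$ through a subquotient of the Weyl group of $G$. So $[H:H']$ is at most a constant depending only on $G$. Let $\G_0$ be the intersection of all subgroups of $\G$ whose index is at most this constant. Then $\rho(\G_0)\subset H'$.

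A Zariski dense representation of a lattice of $\PSL(2,\RR)$ into a connected noncompact simple Lie group admits a measurable equivariant map from $S^1$, with its Lebesgue class, to the quotient by a minimal parabolic subgroup; see \cite[Theorems~2.5 and~3.4]{BF}. Apply this to each adjoint group $\operatorname{Int}(\fh_i)$. We obtain an equivariant map $S^1\to H'/P$, where $P=MAN$. Here $A=\exp\fa$ with $\fa$ maximal abelian in $\fh\cap\mathfrak p$, the group $M$ is the centralizer of $\fa$ in $H'\cap K$, and $N$ is generated by the positive root groups of $H$.

It remains to find a point of $\Db$ fixed by $P$. By the polydisc theorem \cite{Wo}, $A$ preserves a polydisc through $0$. On its $i$-th factor, $\exp Y$ translates along the real diameter by an amount $s_i(Y)$ which is linear in $Y$. Choose $Y$ in the open positive chamber of $\fa$, with $s_i(Y)\neq0$ unless $s_i$ vanishes on $\fa$. Then
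\[
z_0:=\lim_{t\to+\infty}\exp(tY)\,0
\]
exists and is fixed by $A$ and $M$. For $n\in N$, the distance in $\Xx$ between $n\exp(tY)0$ and $\exp(tY)0$ tends to zero. The Euclidean distance on $\Dd$ is bounded by a multiple of the invariant distance, so $nz_0=z_0$. Composing with the orbit map of $z_0$ gives $\varphi$.

Next, $\hb(\G_0,\RR)$ is isometrically isomorphic to the space of $\G_0$-invariant alternating $L^\infty$ cocycles on $(S^1)^3$ \cite{BM}. Under this isomorphism, the class defined by an everywhere defined bounded invariant alternating Borel cocycle on a $\G_0$-space corresponds to its pullback by any measurable equivariant map from $S^1$ \cite{BI}. So $2\rho^*\kg$ corresponds to $\varphi^*\mu$, and $2\ks$ corresponds to the orientation cocycle. Therefore
\begin{equation}\label{eq:ae}
\mu(\varphi(x_1),\varphi(x_2),\varphi(x_3))\geq r-d
\end{equation}
for almost every positively oriented triple.

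Let $\Lambda$ be the support of the image of Lebesgue measure under $x\mapsto(x,\varphi(x))$. It is a limit set. Let $(x_i,z_i)\in\Lambda$, with the $x_i$ distinct and in positive cyclic order. Each $(x_i,z_i)$ is approximated by $(x_i',\varphi(x_i'))$ for $x_i'$ in a set of positive measure. We may therefore choose the $x_i'$ so that \eqref{eq:ae} holds for all their positively oriented triples. Now \eqref{eq:fan}, the inequality $a\leq a^+$ and upper semicontinuity give \eqref{eq:positive} with $k=r-d$.
\end{proof}

\section{Representations of Small Defect}

This section is devoted to the following statement.

\begin{prop}\label{prop:main}
Let $\rho_n:\G_g\to G$ satisfy $\delta(\rho_n)\leq d$. Let $\psi_n$ be automorphisms of $\G_g$ representing pairwise distinct elements of $\Mod$, and let $f_n\in G$. Suppose that
\[
\rho_n\longrightarrow\rho\qquad\text{and}\qquad
\sigma_n:=f_n(\rho_n\circ\psi_n)f_n^{-1}\longrightarrow\sigma
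\]
in $\Hom(\G_g,G)$. Then $d\geq\max\{1,r/4\}$. If $\rho$ or $\sigma$ is Zariski dense, then $d\geq r/2$.
\end{prop}

Let us deduce the two theorems. If the action on one of the sets in Theorem~\ref{thm:main} is not proper, there are a compact subset $C$, distinct mapping classes $\psi_n$, and $[\rho_n]\in C$ with $[\rho_n\circ\psi_n]\in C$. The projection $\Hom(\G_g,G)\to\Rep(\G_g,G)$ is open and its source is second countable. So along a subsequence both sequences converge to points of $C$, and they lift to convergent sequences of homomorphisms. This contradicts Proposition~\ref{prop:main}.

The Toledo invariant takes only finitely many values. Hence each set in Theorem~\ref{thm:wm} lies in the corresponding set of Theorem~\ref{thm:main} for some admissible $d$, and Theorem~\ref{thm:wm} follows.

\subsection{Polynomials on Limit Sets}
Let $\Ee$ be the complex vector space spanned by the functions
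\[
z\mapsto\Delta(z,w)\Delta(z,w'),\qquad w,w'\in\Dd.
\]
It is finite dimensional and contains these products for arbitrary $w,w'$. In particular it contains the constant $1$ and each $\Delta(\cdot,w)$. By (N2), for $f\in G$ the formula
\[
(R_fP)(z):=\Delta(z,f^{-1}0)^2\,P(fz)
\]
defines a linear automorphism $R_f$ of $\Ee$.

The integer $\nu(z,w)$ is the order of vanishing at $t=1$ of $\Delta(z,tw)$, for real $t$. Differentiating in $t$ shows that, for fixed $w,w'\in\Db$ and any integer $m$, the sets
\begin{equation}\label{eq:loci}
\{z\mid\nu(z,w)\geq m\}\qquad\text{and}\qquad\{z\mid\nu(z,w)+\nu(z,w')\geq m\}
\end{equation}
are common zero sets in $\Db$ of finitely many elements of $\Ee$.

For a limit set $\Lambda$ and a nonempty open set $U\subset S^1$, put
\[
\|P\|_{\Lambda,U}:=\sup\{|P(z)|\mid(x,z)\in\Lambda,\ x\in U\}.
\]
The next lemma is an inequality of Remez type. It is important that its constant does not depend on $\Lambda$, even when $\Lambda$ degenerates.

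\begin{lemma}\label{lem:remez}
Let $C\subset\Hom(\G,G)$ be compact and let $U\subset S^1$ be a nonempty open arc. There is a constant $B$ such that
\[
\|P\|_{\Lambda,S^1}\leq B\,\|P\|_{\Lambda,U}
\]
for all $\rho\in C$, all limit sets $\Lambda$ of $\rho$, and all $P\in\Ee$.
\end{lemma}

\begin{proof}
We may shrink $U$ so that it is not dense. There are $\g_1,\g_2\in\G$ with
\[
\g_1U\supset U,\qquad\g_2U\supset U,\qquad\g_1U\cup\g_2U=S^1.
\]
Indeed, take high powers of two elements whose repelling points lie in $U$ and whose attracting points are distinct and lie outside $\overline U$.

We omit $\Lambda$ from the notation, and write $\asymp$ for equality up to factors depending only on $G$, $C$, $\g_1$ and $\g_2$. Put $R_i=R_{\rho(\g_i)}$. Since $|\Delta(z,\rho(\g_i)^{-1}0)|\asymp1$ on $\Db$, the invariance of $\Lambda$ gives
\begin{equation}\label{eq:compare}
\|R_iP\|_V\asymp\|P\|_{\g_iV}
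\end{equation}
for every nonempty open $V\subset S^1$. Let $E$ be the quotient of $\Ee$ by the null space of $\|\cdot\|_{S^1}$. By \eqref{eq:compare} with $V=S^1$, each $R_i$ induces an automorphism of $E$ with $|\det R_i|\asymp1$.

The null space of $\|\cdot\|_{\g_iU}$ in $E$ is contained in that of $\|\cdot\|_U$. By \eqref{eq:compare} they have the same dimension, so they are equal. As the two arcs $\g_iU$ cover $S^1$, all these null spaces are zero.

Thus $\|\cdot\|_U$ and $\|\cdot\|_{\g_iU}$ are norms on $E$, and the unit ball of the second is contained in that of the first. The two balls have comparable volumes, by \eqref{eq:compare} and $|\det R_i|\asymp1$. Nested symmetric convex bodies of comparable volume in bounded dimension agree up to a bounded dilation, by John's ellipsoid theorem. So $\|\cdot\|_{\g_iU}\asymp\|\cdot\|_U$ for $i=1,2$. Taking the maximum over $i$ proves the lemma.
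\end{proof}

\subsection{Transversality}
Points of a limit set can be chosen nearly transverse to two given points.

\begin{lemma}\label{lem:transverse}
Let $\sigma:\G\to G$ satisfy $\delta(\sigma)\leq d$, let $\Lambda$ be a limit set of $\sigma$, and let $z^+,z^-\in\Db$. Put
\[
m:=\min\{\nu(w,z^+)+\nu(w,z^-)\mid(y,w)\in\Lambda\}.
\]
\begin{enumerate}
\item The minimum is attained over every nonempty open arc of $S^1$.
\item We have $m\leq2d$.
\item If $\sigma$ is Zariski dense, then $m=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set where the sum is at least $m+1$ is cut out by elements of $\Ee$, by \eqref{eq:loci}. If they all vanished on the part of $\Lambda$ over an arc, they would vanish on $\Lambda$ by Lemma~\ref{lem:remez}.

(2) Fix $(y,w)\in\Lambda$. Let $\Sigma'$ be a finite cover of $\Sigma$ of genus $q$, with fundamental group $\G'$. Let $\g_1,\dots,\g_{4q}\in\G'$ label, in positive order, the vertices of a standard fundamental polygon for $\Sigma'$, and put $w_i=\sigma(\g_i)w$. The diagonals from one vertex triangulate the polygon, and the triangles represent the fundamental class. Evaluating \eqref{eq:cocycle} on them and using \eqref{eq:fan}, we get for every $z\in\Db$
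\[
2\T(\sigma|_{\G'})=\sum_{i=1}^{4q}a(w_i,w_{i+1})
=\sum_{i=1}^{4q}\mu(w_i,w_{i+1},z)
\leq\sum_{i=1}^{4q}\big(r-\nu(w_i,z)\big).
\]
The inequality is Lemma~\ref{lem:index}(3). Average over $z=z^+$ and $z=z^-$, and apply \eqref{eq:toledo} to $\sigma|_{\G'}$. This gives
\[
(r-d)(4q-4)\leq4q\,(r-m/2).
\]
Letting $q\to\infty$ yields $m\leq2d$.

(3) Suppose that $m\geq1$, and fix $(y,w)\in\Lambda$. Then $P=\Delta(\cdot,z^+)\Delta(\cdot,z^-)$ vanishes on $\sigma(\G)w$. The function $f\mapsto P(fw)$ is rational on $G$, so it vanishes identically. But the mean of $P(e^{i\theta}w)$ over $\theta$ is $P(0)=1$, a contradiction.
\end{proof}

\subsection{The Two Sides of a Long Curve}
For distinct $x,y\in S^1$, let $(x,y)$ denote the positively oriented open arc from $x$ to $y$. For $c\in\G\setminus\{1\}$, let $c^-$ and $c^+$ be its repelling and attracting fixed points, and let $\ell(c)$ be its hyperbolic translation length.

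\begin{lemma}\label{lem:sides}
Let $k>0$. Let $\rho_n$ be a convergent sequence in $\Hom(\G,G)$, with $k$-positive limit sets $\Lambda_n$. Let $c_n\in\G$ satisfy $\ell(c_n)\to\infty$, let $p_n\in(c_n^-,c_n^+)$, and let $f_n\in G$ be arbitrary. Then, along a subsequence, there are points $(x_n^\pm,z_n^\pm)\in\Lambda_n$ such that
\[
x_n^+\in(p_n,c_np_n),\qquad x_n^-\in(c_n^+,c_n^-),\qquad f_nz_n^\pm\longrightarrow z^\pm,
\]
and $\nu(z^+,z^-)\geq k$.
\end{lemma}

\begin{proof}
For each $n$ choose the upper half plane coordinate in which $c_n(x)=e^{\ell(c_n)}x$ and $p_n=1$. For integers $0\leq t\leq\ell(c_n)-1$, consider the arcs
\[
J^+_{n,t}=(e^t,e^{t+1})\subset(p_n,c_np_n),\qquad
J^-_{n,t}=(-e^{t+1},-e^t)\subset(c_n^+,c_n^-).
\]
Let $Z_{n,t}\subset\Db$ be the closure of $\{f_nz\mid(x,z)\in\Lambda_n,\ x\in J^+_{n,t}\}$.

The nonempty compact subsets of $\Db$ form a compact space for the Hausdorff metric, and the number of values of $t$ tends to infinity. We apply the pigeonhole principle, pass to a subsequence and reindex. This gives a compact set $Z$ and integers $t_1(n)<\dots<t_n(n)$ such that $Z_{n,t_i(n)}\to Z$ for every fixed $i$.

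We claim that
\begin{equation}\label{eq:oneside}
\nu(z,z')\geq k\qquad\text{for all }z,z'\in Z.
\end{equation}
Fix $q\geq2$. For $1\leq i\leq2q$ choose $(x_{n,i},z_{n,i})\in\Lambda_n$ with $x_{n,i}\in J^+_{n,t_i(n)}$, so that $f_nz_{n,i}$ tends to $z$ for odd $i$ and to $z'$ for even $i$. The $x_{n,i}$ are distinct and in positive cyclic order. Apply \eqref{eq:positive}, translate by $f_n$, and let $n\to\infty$. We obtain
\[
(2q-2)k\leq q\,\big(a^+(z,z')+a^+(z',z)\big)=2q\,\nu(z,z').
\]
Letting $q\to\infty$ proves \eqref{eq:oneside}.

We now cross the axis. Write $t(n)=t_1(n)$ and fix $z^+\in Z$. Choose $(x_n^+,z_n^+)\in\Lambda_n$ with $x_n^+\in J^+_{n,t(n)}$ and $f_nz_n^+\to z^+$.

All the pairs $(J^+_{n,t},J^-_{n,t})$ are translates of one pair of arcs under $\PSL(2,\RR)$, and $\G$ is cocompact. So along a further subsequence there are fixed nonempty open arcs $V^+,V^-$ and elements $\g_n\in\G$ with
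\[
\g_nV^\pm\subset J^\pm_{n,t(n)}.
\]
Let $B$ be a constant for which Lemma~\ref{lem:remez} holds for both arcs and all $\rho_n$.

By \eqref{eq:loci}, the set $\{z\mid\nu(z,z^+)\geq k\}$ is the common zero set of finitely many $P_j\in\Ee$. By \eqref{eq:oneside} they vanish on $Z$, so
\[
\varepsilon_n:=\max_j\ \max_{Z_{n,t(n)}}|P_j|\longrightarrow0.
\]
Put $F_n=f_n\rho_n(\g_n)$, $P_{j,n}=R_{F_n}P_j$ and $Q_n=R_{F_n}1$. Then $Q_n$ has no zero on $\Db$, and
\[
P_j(F_nz)=P_{j,n}(z)/Q_n(z).
\]
If $(x,z)\in\Lambda_n$ and $x\in V^+$, then $F_nz\in Z_{n,t(n)}$, and hence $|P_{j,n}(z)|\leq\varepsilon_n|Q_n(z)|$. Two applications of Lemma~\ref{lem:remez} give
\[
\|P_{j,n}\|_{\Lambda_n,S^1}
\leq B\|P_{j,n}\|_{\Lambda_n,V^+}
\leq B\varepsilon_n\|Q_n\|_{\Lambda_n,S^1}
\leq B^2\varepsilon_n\|Q_n\|_{\Lambda_n,V^-}.
\]
Choose $(x_n,z_n)\in\Lambda_n$ with $x_n\in V^-$ and $|Q_n(z_n)|\geq\frac12\|Q_n\|_{\Lambda_n,V^-}$. Then $|P_j(F_nz_n)|\leq2B^2\varepsilon_n$ for all $j$.

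Set $(x_n^-,z_n^-)=(\g_nx_n,\rho_n(\g_n)z_n)$, which is a point of $\Lambda_n$ over $J^-_{n,t(n)}$. Along a subsequence, $f_nz_n^-=F_nz_n$ converges to a common zero $z^-$ of the $P_j$. Thus $\nu(z^+,z^-)\geq k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We may assume that $k:=r-d$ is positive. The roles of $\rho$ and $\sigma$ are symmetric, so if one of them is Zariski dense we assume that it is $\sigma$.

We first reduce to the case that every $\rho_n$ is reductive. Having image in a proper parabolic subgroup is a closed condition, and it holds for every non-reductive representation. So if $\sigma$ is Zariski dense, then $\sigma_n$ and $\rho_n$ are already reductive for large $n$.

In general, the closure of a conjugacy class in $\Hom(\G_g,G)$ contains a unique closed conjugacy class, which consists of reductive representations. Moreover, the sum of the squared norms of the images of a fixed finite generating set attains its minimum over the closure on that class \cite{R,RS}. Replace $\rho_n$ by such a minimizer. The new $\rho_n$ form a bounded sequence, and by uniqueness the new $\rho_n\circ\psi_n$ can be conjugated into a bounded set. The bound $\delta(\rho_n)\leq d$ persists by Lemma~\ref{lem:closed}. After changing $f_n$ and passing to a subsequence, the hypotheses hold again.

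Let $\G=\G_0$ be the subgroup of $\G_g$ given by Proposition~\ref{prop:positive}. It is preserved by each $\psi_n$. From now on we restrict all representations to $\G$, which does not affect Zariski density. Let $\Lambda_n$ be a $k$-positive limit set of $\rho_n$.

The action of $\Mod$ on Teichm\"uller space is proper, and the lengths of finitely many curves define a proper map on that space \cite{FM}. So along a subsequence there is an element $c$ such that $c_n:=\psi_n(c)$ satisfies $\ell(c_n)\to\infty$. Replacing $c$ by a power, we assume $c\in\G$.

Let $\Psi_n$ be the orientation preserving homeomorphism of $S^1$ with $\Psi_n\circ\g=\psi_n(\g)\circ\Psi_n$ for all $\g$. Then
\[
\Lambda_n':=\{(\Psi_n^{-1}x,f_nz)\mid(x,z)\in\Lambda_n\}
\]
is a limit set of $\sigma_n$. Along a subsequence, $\Lambda'_n$ converges in the Hausdorff metric to a limit set $\Lambda'$ of $\sigma$. By Lemma~\ref{lem:closed} we have $\delta(\sigma)\leq d$.

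Fix $p\in(c^-,c^+)$ and put $p_n=\Psi_np$. Lemma~\ref{lem:sides} provides points $(x_n^\pm,z_n^\pm)\in\Lambda_n$ with $f_nz_n^\pm\to z^\pm$ and
\[
\nu(z^+,z^-)\geq k.
\]
Let $m$ be the integer of Lemma~\ref{lem:transverse} for $\Lambda'$ and $z^\pm$. By part (1) of that lemma there are $(y^\pm,w^\pm)\in\Lambda'$ with
\[
y^-\in(c^{-1}p,p),\qquad y^+\in(cp,c^2p),\qquad
\nu(w^\pm,z^+)+\nu(w^\pm,z^-)=m.
\]
These points are limits of points of $\Lambda_n'$ over the same open arcs. So there are $(y_n^\pm,w_n^\pm)\in\Lambda_n$ with
\[
y_n^-\in(c_n^{-1}p_n,p_n),\qquad y_n^+\in(c_np_n,c_n^2p_n),\qquad f_nw_n^\pm\longrightarrow w^\pm.
\]

The four points $y_n^-,x_n^+,y_n^+,x_n^-$ are distinct and in positive cyclic order. Apply \eqref{eq:positive} to them, translate by $f_n$, and let $n\to\infty$. Using Lemma~\ref{lem:index}(3) in the last line, we find
\begin{align*}
2k&\leq a^+(w^-,z^+)+a^+(z^+,w^+)+a^+(w^+,z^-)+a^+(z^-,w^-)\\
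&=\mu(z^+,w^+,z^-)+\mu(z^-,w^-,z^+)+2m\\
&\leq2\big(r-\nu(z^+,z^-)\big)+2m.
\end{align*}
Therefore
\begin{equation}\label{eq:final}
2k\leq k+\nu(z^+,z^-)\leq r+m.
\end{equation}

Since $k=r-d$ and $m\leq2d$, this gives $d\geq r/4$. If $\sigma$ is Zariski dense, then $m=0$, and it gives $d\geq r/2$.

Finally, suppose that $d<1$. Then $\nu(z^+,z^-)=r$, so $z^+=z^-$ by Lemma~\ref{lem:index}(4). Hence $m$ is even. As $m\leq2d<2$, we get $m=0$. Now \eqref{eq:final} gives $k\leq0$, a contradiction. So $d\geq1$, and the proof is complete.
\end{proof}

\end{document}
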